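# Digraph Laplacian spectra: The 2005 polygon conjecture holds up to an error of exact order $n^{-3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda_n$ be the eigenvalue region of the standardized Laplacian matrices of order $n$, and let $S_n\subseteq\Lambda_n$ be the polygon of Agaev and Chebotarev. Their conjecture $\Lambda_n=S_n$ has recently been disproved for all $n\ge5$. We determine by how much it fails: the Hausdorff distance between the two sets lies between constant multiples of $n^{-3}$. The lower bound comes from unweighted cycles with many duplicated vertices. The upper bound rests on an identity for eigenvectors, built from an intersection of congruent discs, and on a sharp local inequality that uses the integrality of vertex counts.

## 1. Introduction

Karpelevič [6] found all eigenvalues of stochastic matrices of a given order. The corresponding problem for digraphs with bounded arc weights is unsolved. A *standardized Laplacian matrix* of order $n$ has zero row sums and off-diagonal entries in $[-\frac1n,0]$. We write $\Lambda_n$ for the set of eigenvalues of all such matrices.

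Agaev and Chebotarev [1] showed that circulants fill a polygon $S_n\subseteq\Lambda_n$, and conjectured that $\Lambda_n=S_n$. This is true for $n\le4$ [1, 7, 8]. Chebotarev [3] disproved it for every $n\ge5$ by finding caps of $\Lambda_n$ over almost all edges of $S_n$.

The known counterexamples lie very close to the polygon. The explicit family in [3] leaves it by about $\pi^2/(2n^4)$, and computations in [4] suggest that the caps have height of order $n^{-3}$. However, the outer bounds in [1], which rest on results of Dmitriev and Dynkin [5] and Pick [10], leave a gap of constant size. Among its open problems, [4] asks for the size of the caps and notes that even a bound $o(1)$ is missing.

We show that

$$\max_{\lambda\in\Lambda_n}\operatorname{dist}(\lambda,S_n)\asymp n^{-3}.$$

Away from $0$ and $1$, a vertex of $S_n$ lies at distance of order $n^{-2}$ from the chord joining its neighbors. Our bound therefore resolves the individual edges and corners of the polygon. For comparison, the analogous polygon conjecture for doubly stochastic matrices is exactly true in large orders [11].

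Section 3 gives the lower bound. In Section 4 we intersect equal discs centered at the components of an eigenvector and integrate the eigenvalue equation around the boundary of the intersection. This expresses a deficit of the eigenvalue as a sum of nonnegative terms. Sections 5–7 show that, in natural units, these terms amount to at least $\frac13$ per vertex, up to a small error. This is precisely the value on the edges of $S_n$.

We start from the eigenvector description in [3, Proposition 3], which follows the approach of [5]. We also use the duality of disc-polygons [2], a Bonnesen-type inequality [9], Hurwitz's Fourier expression for the isoperimetric deficit, and a covering argument of Calderón–Zygmund type. We do not compute the constant in the upper bound, and the exact shape of the caps remains open.

## 2. The polygon $S_n$ and the distance to it

**Theorem 1.** *There are absolute constants $0<c_0<C_0$ such that, for all $n\ge5$,*

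$$c_0n^{-3}\le\max_{\lambda\in\Lambda_n}\operatorname{dist}(\lambda,S_n)\le C_0n^{-3}.$$

Put $\theta=2\pi/n$ and $\langle a,b\rangle=\operatorname{Re}(\bar ab)$. We work with $z=-n\lambda$, so the eigenvalue equation is

$$zv_i=\sum_ja_{ij}(v_j-v_i),\qquad 0\le a_{ij}\le1.\tag{1}$$

We call $v_1,\dots,v_n\in\mathbb C$ the *points*, counted with multiplicity. For $|u|=1$ define

$$\sigma(x,u)=\sum_j\langle v_j-x,u\rangle_+-\langle zx,u\rangle .$$

By (1),

$$\sigma(v_i,u)\ge0\quad\text{for all $i$ and $u$}.\tag{2}$$

The upper vertices of $-nS_n$ are $\sum_{k=1}^m(e^{ik\theta}-1)$, $0\le m\le n-1$. With $\beta_p=p\theta/2$, its $p$th upper edge consists of the $z$ such that

$$z+p=e^{i\beta_p}\sin\beta_p\,\bigl(\cot\tfrac\theta2+it\bigr),\qquad |t|\le1 .$$

The signed distance from the line of this edge is

$$D_p(z)=\langle z+p,e^{i\beta_p}\rangle-\sin\beta_p\cot\tfrac\theta2 .$$

Both $-n\Lambda_n$ and $-nS_n$ are invariant under $z\mapsto\bar z$ and $z\mapsto-n-\bar z$ [3, Remark 1]. The second map interchanges the edges $p$ and $n-p$.

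Suppose $z$ lies outside the polygon in the upper half-plane. Consecutive normals differ by at most $\theta$, so some edge $p$ containing the point nearest to $z$ satisfies

$$\operatorname{dist}(z,-nS_n)\le2D_p(z).\tag{3}$$

For the upper bound in Theorem 1 we must show that $D_p(z)=O(\theta^2)$.

## 3. An unweighted construction with many duplicated vertices

We modify the digraph $\Gamma_n$ of [3], which is a cycle with one duplicated vertex. Put $k=\lfloor n/12\rfloor$. Arrange $k$ classes of two vertices and $n-2k$ classes of one vertex in a cycle, and draw all arcs from each class to the next.

**Proposition 2.** *The standardized Laplacian of this digraph has an eigenvalue at distance at least $\frac{22\pi^2}{1029}n^{-3}-O(n^{-4})$ from $S_n$.*

*Proof.* A nonzero vector that is constant on classes solves (1) whenever $(1+z)^{n-2k}(1+z/2)^k=1$. Take the small root of

$$\bigl(1-\tfrac{2k}n\bigr)\log(1+z)+\tfrac kn\log\bigl(1+\tfrac z2\bigr)=i\theta .$$

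The left side is $m_1z-\frac12m_2z^2+O(z^3)$, where $m_1=\frac78+O(\theta)$ and $m_2=\frac{41}{48}+O(\theta)$. Hence $z=i\theta/m_1-m_2\theta^2/(2m_1^3)+O(\theta^3)$, and

$$D_2(z)=\Bigl(\frac1{m_1}-\frac12-\frac{m_2}{2m_1^3}\Bigr)\theta^2+O(\theta^3)=\frac{11}{2058}\theta^2+O(\theta^3).$$

Dividing by $n$ gives the claim. ∎

Since $\Lambda_n\ne S_n$ for each $n\ge5$ [3, Theorem 9], the lower bound in Theorem 1 follows.

## 4. An identity for eigenvectors

Let (1) hold with $z\ne0$, so that $v$ is not constant. Fix $\beta\in(0,\pi/2]$ and put

$$h=\langle z,e^{i\beta}\rangle,\qquad h_0=\sin\beta-\beta\cos\beta .$$

We may rescale $v$. Assume that

$$B=\{b:|b-v_j|\le2\text{ for all }j\}$$

has interior points. Put $K=\{w:|w-b|\le2\text{ for all }b\in B\}$. Then $K$ is strictly convex and contains all $v_j$.

Let $b(\psi)\in\partial B$ have outward normal $-e^{i\psi}$. By the duality of disc-polygons [2], $x(\psi)=b(\psi)+2e^{i\psi}$ is the point of $\partial K$ with outward normal $e^{i\psi}$. If $s$ and $l$ denote arclength on $\partial B$ and $\partial K$, then

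$$db=-ie^{i\psi}ds,\qquad dx=ie^{i\psi}dl,\qquad ds+dl=2\,d\psi .$$

Wherever $s$ increases, $x$ is one of the $v_i$. Thus, with $u=e^{i(\psi+\beta)}$, the function $\sigma=\sigma(x,u)$ is nonnegative $ds$-almost everywhere.

For a fixed $w$ with $|w-b|\le2$, write

$$w-b=2\cos\alpha\,e^{i(\psi+\varphi)},\qquad 0\le\alpha\le\pi/2,\quad|\varphi|\le\pi,$$

and put

$$\xi=\sin^2\alpha,\quad q=\langle w-x,ie^{i\psi}\rangle,\quad g=\langle x-w,e^{i\psi}\rangle,\quad y=\langle w-x,u\rangle=q\sin\beta-g\cos\beta .$$

Then $q=2\cos\alpha\sin\varphi$ and $g=2-2\cos\alpha\cos\varphi$. Direct calculation gives

$$d\alpha=-\frac{\sin\varphi}{2\sin\alpha}ds,\qquad d(\psi+\varphi)=\frac{\cos\varphi}{2\cos\alpha}ds,\qquad d\xi=-\tfrac12q\,ds,\tag{4}$$

$$g=|q|\tan\alpha+2\bigl(1-\cos(|\varphi|-\alpha)\bigr).\tag{5}$$

Define $\Psi$ on $[0,1]$ by $\Psi(0)=0$ and $\Psi'(\sin^2\alpha)=(\sin\beta-\cos\beta\tan\alpha)_+$. It is concave and nondecreasing, and $\Psi(\sin^2\beta)=\Psi(1)=h_0$. By (5),

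$$f:=q_+\Psi'(\xi)-y_+=\min\bigl\{q_+\Psi'(\xi),\ 2\cos\beta\,(1-\cos(\varphi-\alpha))\bigr\}\ge0 .\tag{6}$$

Finally, put

$$\Phi(w)=\tfrac12\oint y_+\,ds,\qquad F=\tfrac12\oint g\,ds=\operatorname{per}B-\operatorname{area}B .$$

The function $\Phi$ is convex. By (4) and (6), $\Phi(w)+\frac12\oint f\,ds$ is the total decrease of $\Psi(\xi)$ during one circuit of $\partial B$.

**Lemma 3.** *The deficit $\mathcal E=nh_0-\pi h$ satisfies*

$$\mathcal E=\tfrac12\oint\sigma\,ds+h(F-\pi)+\sum_j\bigl(h_0-\Phi(v_j)\bigr).\tag{7}$$

*Proof.* We have $\frac12\oint\langle x,e^{i\psi}\rangle ds=F$ and $\oint\langle x,ie^{i\psi}\rangle ds=-\frac12\oint d|b|^2=0$. Hence $\frac12\oint\langle zx,u\rangle ds=hF$. Now integrate the definition of $\sigma$. ∎

As $v$ is scaled up from zero, $\operatorname{diam}B$ passes continuously from $4$ to $0$.

**Proposition 4.** *Scale $v$ so that $\operatorname{diam}B=2$. Then $\Phi\le h_0$ on $K$ and $F\ge\pi$. In particular, $\mathcal E\ge0$. Moreover, $B$ tends to a unit disc, up to translation, as $F\to\pi$.*

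*Proof.* We have $B\subseteq K$. Let $w\in\partial K$. At a local maximum of $|w-b|$ on $\partial B$, we have $w=b(\psi)+re^{i\psi}$ for some $\psi$ and $0<r\le2$. If $r<2$, then $w$ lies strictly between the points $b(\psi)$ and $x(\psi)$ of $K$, contrary to strict convexity. So $w=x(\psi)$, and these $\psi$ form an interval.

Thus $\xi$ rises and falls only once, and $\Phi(w)\le h_0$. Convexity extends this bound to $K$.

Next let $w$ be an endpoint of a diameter of $B$. Then $\alpha$ takes both values $0$ and $\pi/2$. By (4) and (5),

$$F\ge\oint\tan\alpha\,|d\xi|\ge2\int_0^{\pi/2}\tan\alpha\sin2\alpha\,d\alpha=\pi .$$

This argument applies to every convex set of diameter $2$. Equality forces $|\varphi|=\alpha$ almost everywhere. By (4), the boundary then contains two unit semicircles starting at $w$. They exhaust the total curvature $2\pi$, so the set is a disc. The last assertion follows by Blaschke's selection theorem.

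Finally, $\mathcal E\ge0$ is trivial if $h\le0$ and follows from (7) otherwise. ∎

Taking $\beta=\beta_p$ and using symmetry, we obtain

$$D_p(z)\le\bigl(\tfrac n\pi-\cot\tfrac\pi n\bigr)\sin\beta_p=O(\theta\sin\beta_p).\tag{8}$$

This is the required bound when $\min\{p,n-p\}$ is bounded. For the other edges it is too large by a factor of order $\min\{p,n-p\}$.

## 5. Reduction to a local estimate

From now on, $z$ and $p$ are as in (3), and $\min\{p,n-p\}$ exceeds a large absolute constant. We choose

$$\beta=\arg(z+p).$$

By (3) and (8), $\beta=\beta_p+O(\theta)$. After a reflection if necessary, $\beta\le\pi/2$. Put $\omega=\theta\sin\beta$. Then

$$\beta\asymp p\theta,\qquad\omega\asymp p\theta^2,\qquad|z+p|=h+p\cos\beta=\frac{2\sin\beta}\theta\bigl(1+O(1/p)\bigr).\tag{9}$$

**Proposition 5.** $\ \mathcal E\ge\frac1{12}n\theta\omega\,(1-O(1/p))$.

*Proof of Theorem 1, assuming Proposition 5.* With $\epsilon=\beta-\beta_p=O(\theta)$, the proposition says that

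$$|z+p|\le\tfrac n\pi(\sin\beta-\epsilon\cos\beta)-\tfrac\theta6\sin\beta+O(\theta^2).$$

Multiply by $\cos\epsilon$. Since $\cos\epsilon\,(\sin\beta-\epsilon\cos\beta)=\sin\beta_p+O(\theta^3)$ and $\cot\frac\theta2=\frac n\pi-\frac\theta6+O(\theta^3)$, we get $D_p(z)=O(\theta^2)$. ∎

The proof of Proposition 5 occupies the rest of this section and the next two. We may assume that $\mathcal E\le n\theta\omega$. Then

$$h\asymp n\beta^3,\qquad\operatorname{Im}z\asymp p\beta,\qquad\operatorname{Re}z=O(p\beta^2).$$

With the scaling of Proposition 4, identity (7) gives $F-\pi=O(p^{-2})$. So $B$ is close to a unit disc when $p$ is large, and the points are nearly dense near its boundary circle. Multiplying $v$ by $t\approx1$ therefore turns $B$ into a set close to a disc of radius $2-t$. We may thus rescale by a factor close to $1$ so that

$$\operatorname{per}B=2\pi .$$

We keep this scaling. The length $|I|$ of a parameter interval will mean its $s$-length.

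The generator in (1) has stochastic exponentials. Hence $\operatorname{conv}\{v_j\}$ is invariant under multiplication by $e^{tz}$, $t\ge0$. As $\operatorname{Re}z=O(\operatorname{Im}z)$, it contains a disc about $0$ of radius comparable to $\max|v_j|$. Thus $|x|\asymp1$.

Let $c_K$ be the Steiner point of $K$, and write

$$x=c_K+(1+H+iH')e^{i\psi}.$$

The function $H(\psi)$ has no harmonics of order $0$ or $\pm1$, and $dl=(1+H+H'')d\psi$. Also

$$W:=F-\pi=\tfrac12\int(H'^2-H^2)\,d\psi\asymp\|H'\|_2^2 .$$

Since $|H''|\le2$, the quantity $\kappa=\|H\|_\infty+\|H'\|_\infty$ is small for large $p$, and $\kappa=O(W^{1/3})$. Moreover, $\|H\|_\infty=O(W^{1/2})$.

For $v\in K$, let $d$ be its distance from $\partial K$. Choose a *foot* $\psi_v$ with $v=x(\psi_v)-de^{i\psi_v}$. At the foot, $\xi$ attains its minimum $d-d^2/4$. Put

$$\tau(v)=\Psi\bigl(\min\{d-d^2/4,\ \tfrac14\}\bigr).$$

By concavity, $\tau(v)\gtrsim\beta\min\{d,\beta^2\}$.

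**Lemma 6.** *For every $v\in K$ and every $\beta\in(0,\pi/2]$,*

$$h_0-\Phi(v)\ge\tfrac12\oint f\,ds+(1-O(\kappa^2))\tau(v)-O(\kappa^2\beta^3W).$$

*Proof.* We bound the total decrease $V$ of $\Psi(\xi)$. If $\min\xi\ge\sin^2\beta$, then $V=0$, so assume otherwise. Note that $q=\langle v-c_K,ie^{i\psi}\rangle-H'$ is within $\kappa$ of a sinusoid. If $d>\frac12$, this gives

$$V\le h_0-\Psi(\tfrac7{16})+O(\kappa)\le h_0-\Psi(\tfrac14).$$

Let $d\le\frac12$. All zeros of $q$ lie within $O(\kappa)$ of $\psi_v$ or of $\psi_v-\pi$. Fix a zero $\psi_f$ of the second kind, so that $v=b(\psi_f)+d'e^{i\psi_f}$. Comparing the two expressions for $|v-c_K|$ gives $d'=O(d+W^{1/2})$. We have

$$q=\int_\psi^{\psi_v}\!\cos(\psi'-\psi)\,dl+d\sin(\psi-\psi_v)=\int_{\psi_f}^\psi\!\cos(\psi'-\psi)\,ds-d'\sin(\psi-\psi_f).\tag{10}$$

Call the sign of $q$ wrong if it is negative on $(\psi_f,\psi_v)$ or positive on the complementary arc. By (10), this happens only in two places:

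- near $\psi_v$, with $|q|=O(d\kappa)$, on a set of length $O(\kappa)$;
- near $\psi_f$, with $|q|=O(|d'|\kappa)$, on a set of length $O(|d'|\kappa)$.

In the second place $\xi>\frac12$, so $\Psi'(\xi)=0$ unless $\beta>\pi/4$. Therefore

$$V\le h_0-\Psi(\min\xi)+O(\kappa^2\beta d+\kappa^2\beta^3W).$$

Finally, $\beta d=O(\tau(v))$ because $d=O(\beta^2)$. ∎

A subscript $j$ will indicate that $w=v_j$. By (7) and Lemma 6,

$$\mathcal E\ge(1-O(\kappa^2))\mathcal E',\qquad\mathcal E'=\tfrac12\oint\sigma\,ds+hW+\sum_j\Bigl(\tfrac12\oint f_j\,ds+\tau_j\Bigr).\tag{11}$$

In particular, $\mathcal E'\le2n\theta\omega$. Hence $W=O(p^{-2})$ and $\kappa^2=O(1/p)$, and it suffices to prove Proposition 5 for $\mathcal E'$.

To localize $W$, put $\delta=s-\psi$, so that $d\delta=\frac12(ds-dl)$. Define a real function $A_*$ by

$$\widehat{A_*}(k)=-i\operatorname{sgn}(k)\sqrt{k^2-1}\,\widehat H(k)\quad(|k|\ge2),$$

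with its other coefficients zero. The derivative of $A_*+H'$ is $O(\sum|\widehat H(k)|)=O(1/p)$. Consequently,

$$dA_*=d\delta+O(1/p)\,d\psi,\qquad W=\tfrac12\oint A_*^2\,d\psi=\tfrac12(1+O(1/p))\oint A_*^2\,ds .\tag{12}$$

For an individual point, (4) gives the similar relation

$$d(\varphi-\alpha)=d\delta+O\Bigl(\frac{|\varphi-\alpha|}{\sin2\alpha}\Bigr)ds .\tag{13}$$

## 6. Regular parameters

### 6.1. The scale $\beta$

For small $\beta$, the coefficient $h$ is too small for $hW$ to control the curve locally. The points supply this control instead.

**Lemma 7.** *There are absolute constants $\beta_*,c>0$ with the following property. If $\beta\le\beta_*$, there is a set $X$ of length $O(1/p)$, a union of intervals of length at least $\beta$, such that for $s_0\notin X$:*

1. *only $O(p)$ points have their feet within $200\beta$ of $s_0$;*
2. *on each interval of length $c\beta$ within $200\beta$ of $s_0$, at least $cp$ points satisfy $\alpha,\varphi\in[c\beta,(1-c)\beta]$ throughout.*

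*Proof.* Let $\varepsilon'>0$ be a small constant, to be chosen in Step 4. Here $o(1)$ denotes a quantity that is as small as we please, also relative to $\varepsilon'$, when a constant $\varepsilon$ and $\beta_*$ are small and $p$ is large.

Call a point *good* if $\tau\le\varepsilon\beta^3$ and $\oint f\,ds\le\varepsilon\beta^3$. By (11), all but $O(n/p^2)$ points are good.

*Step 1: the approach to a good point.* Let $l_v$ be the value of $l$ at its foot. Where $\alpha\le2\beta$, we have $\psi-\psi_v=o(1)$, and (10) gives

$$2\varphi=(1+o(1))(l_v-l)+o(\beta).$$

As $\psi$ increases to $\psi_v$, both $\varphi$ and $\alpha$ are therefore nonincreasing up to $o(\beta)$, and both end at $o(\beta)$. Where $q>0$ and $\alpha<\beta$, (4) and (6) give

$$f\,ds\asymp\min\{\beta-\alpha,\ (\varphi-\alpha)^2/\varphi\}\,\alpha\,|d\alpha| .$$

So $\varphi=\alpha+o(\beta)$ at an $o(\beta)$-dense set of levels $\alpha\in(0,\beta)$. By monotonicity,

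$$2\alpha,\ 2\varphi=l_v-l+o(\beta)\qquad\text{if }\ \varepsilon'\beta\le l_v-l\le(2-\varepsilon')\beta .\tag{14}$$

By (4), increments of $s$ and $l$ agree in this range up to $o(\beta)$. Also by (4), if $\alpha\le(1+\varepsilon')\beta$ before this range is reached, then it is reached within $s$-distance $O(\varepsilon'\beta)$.

*Step 2: the eigenvalue equation.* Suppose $x=v_i$ and write $a_j=a_{ij}$. Let $\varrho_j=|v_j-x|$, and let $\gamma_j\in[0,\pi]$ be the angle between $v_j-x$ and $ie^{i\psi}$. Then

$$y_j=\varrho_j\sin(\beta-\gamma_j),\qquad\alpha_j\le\gamma_j,\qquad\varrho_j\le4\sin\gamma_j .$$

The last two relations follow from (5) and from $\xi=g-\varrho^2/4\ge0$. By (1),

$$\sigma=\sum_j\bigl((y_j)_+-a_jy_j\bigr),\qquad\Bigl|\sum_ja_j(v_j-x)\Bigr|=|zx|\asymp p\beta .\tag{15}$$

All terms of the first sum are nonnegative. Thus the points with $\gamma_j\ge(1+\varepsilon')\beta$ contribute $O(\sigma/(\varepsilon'\beta))$ to $\sum a_j\varrho_j$.

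Lemma 6 with $3\beta$ in place of $\beta$ also gives, for each $j$,

$$\oint\varrho_j\mathbf 1_{\{\gamma_j\le2\beta\}}\,ds=O(\beta^2).\tag{16}$$

*Step 3: crowded arcs.* Divide $\partial K$ into arcs of $l$-length between $\beta/10$ and $\beta/5$. Suppose an arc contains the feet of $m\ge1$ good points. Consider the parameters for which $x$ is between $0.8\beta$ and $1.2\beta$ behind the start of the arc. By Step 1, they form an interval of length $\asymp\beta$, on which these points have $q_j\asymp\beta$ and $y_j\asymp\beta^2$.

By (15), the sum of their $1-a_j$ is $O(\sigma/\beta^2)$. The tangential component of (1) shows that the sum of their $a_j$ is $O(p+\sigma/\beta^2)$. Hence $\sigma\gtrsim m\beta^2$ on this interval if $m\ge C_1p$, for an absolute constant $C_1$. Call such an arc *crowded*.

By (11), crowded arcs contain the feet of only $O(n/p^2)$ good points. Call the remaining good points *ordinary*.

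*Step 4: conclusion.* Call a parameter *exceptional* if $\sigma>\varepsilon p\beta^2$, or if the non-ordinary points with $\gamma_j\le2\beta$ have $\sum\varrho_j>\varepsilon p\beta$. By (11) and (16), the exceptional set has length $O(p^{-2})$.

At almost every other $s$, Step 2 shows that the ordinary points with $\gamma_j\le(1+\varepsilon')\beta$ have $\sum\varrho_j\gtrsim p\beta$. Those with $l_v-l\le c_1\beta$ number $O(C_1p)$, so they contribute at most half of this sum if $c_1$ is a small absolute constant. Hence $\gtrsim p$ of the points have $l_v-l>c_1\beta$.

Choose $\varepsilon'$ much smaller than $c_1$. By Step 1, these points satisfy the bounds in assertion 2 on $[s+c_1\beta/4,\ s+3c_1\beta/4]$, for a suitable $c$.

Let $X$ be the $300\beta$-neighborhood of the feet of all non-ordinary points and of all exceptional intervals of length $c_1\beta/4$. Its length is $O(1/p)$, and assertion 2 holds. By Step 1, the neighborhood in assertion 1 has $l$-length $O(\beta)$, so that assertion holds as well. ∎

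Put $R=100\beta$ if $\beta\le\beta_*$. Otherwise put $R=2\pi$ and $X=\varnothing$. In both cases $R=O(\beta)$.

### 6.2. The scale $\theta$

Define a measure on the parameter circle by

$$\nu=\frac4{\theta\omega}\Bigl(\tfrac12\sigma\,ds+\tfrac12hA_*^2\,ds+\sum_j\bigl(\tfrac12f_j\,ds+\tau_j[\psi_j]\bigr)\Bigr)+\frac3\theta\mathbf 1_X\,ds,$$

where $[\psi_j]$ is a unit mass at the foot of $v_j$. By (11), (12) and Lemma 7, Proposition 5 will follow from

$$\nu(\text{whole circle})\ge n/3-O(n/p).\tag{17}$$

Call $s_0\notin X$ *$T$-regular* if $\nu(I)\le T(|I|/\theta+1)$ for every interval $I\ni s_0$. Implied constants may now depend on $T$ unless they are called absolute, and $p$ is taken large in terms of them. Only $T=2$ and one other absolute value will be used.

Put $M=s/\theta$ and $L=l/\theta$, with origins chosen so that $\psi=\theta(L+M)/2$.

**Lemma 8.** *Let $s_0$ be $T$-regular.*

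*(a) There are $\delta_0\in\mathbb R$ and $w_0\in\mathbb C$ such that, for $|s-s_0|\le R$ and $t=|s-s_0|+\theta$,*

$$\Bigl|\int_{s_0}^s(\delta-\delta_0)^2ds\Bigr|=O(\theta^2t),\quad\delta=\delta_0+O(\theta^{2/3}t^{1/3}),\quad b=w_0-e^{i(s-\delta_0)}+O(\theta t).$$

*(b) Let $(L,M)$ vary independently in a box of bounded size about its value at $s_0$. Let $x\in\partial K$ have arclength coordinate $\theta L$, and put $u=e^{i\beta+i\theta(L+M)/2}$. Then $\langle v_j-x,u\rangle$ has constant sign, except for $O(1)$ points of two kinds.*

- *A tail point has depth $d_j=O(\theta^2)$ and satisfies $\langle v_j-x,u\rangle=\omega(L_j-L)+O(\theta^2)$, where $L_j$ is the value of $L$ at its foot.*
- *A head point satisfies $\langle v_j-x,u\rangle=\omega(M-M_j)+O(\theta^2)$ for some $M_j$, and $\langle v_j-x,iu\rangle=2\sin\beta+O(\theta)$.*

*(c) At $s_0$, let $\mathcal N=\{j:y_j>0\}$ and $N=|\mathcal N|$, and define real numbers $\hat\sigma,\eta$ by*

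$$\bar u\Bigl(\sum_{j\in\mathcal N}(v_j-x)-zx\Bigr)=\omega\hat\sigma+2i\eta\sin\beta .\tag{18}$$

*Then $\hat\sigma$, $\eta$ and $N-p$ are $O(1)$.*

*Proof.* (a) If $\beta>\beta_*$, the integral bound follows from (12) and $h\asymp n$.

If $\beta\le\beta_*$, average $\varphi_j-\alpha_j$ over the points given by Lemma 7 on an interval of length $c\beta$ centered at $s_0$. For these points $f_j\gtrsim(\varphi_j-\alpha_j)^2$. So the mean square of $\varphi_j-\alpha_j$ has integral $O(\theta^2t)$ from $s_0$ to $s$. By (13) and the Cauchy–Schwarz inequality, the average differs from $\delta$ by a constant plus $O(\theta)$. A bounded chain of overlapping intervals extends the estimate to $|s-s_0|\le2R$.

Since $d\delta\le ds/2$, a deviation of $\delta$ from $\delta_0$ persists on one side for a comparable length. This gives the pointwise bound. Integrating $db=-ie^{i(s-\delta)}ds$ gives the formula for $b$.

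(b), (c) By (a), $|x-w_0|=1+O(\theta t)$ along the curve. A point whose foot is at $s$ has $\tau_j=O(\omega t)$, and hence depth $O(\theta t)$.

Only points with feet within $R$ of $s_0$ can have $\langle v_j-x,u\rangle\ge0$. Indeed, $K$ lies in the disc of radius $2$ about $b(s_0)$, and for small $\beta$ the half-plane in question cuts off a part of this disc of diameter less than $5\beta$. So $O(p)$ points are relevant, and all lie within $O(\beta\theta)$ of the unit circle about $w_0$.

If such a point is at angle $\phi$ ahead of $x$ on this circle, then

$$\langle v_j-x,u\rangle=2\sin\tfrac\phi2\sin\bigl(\beta-\tfrac\phi2\bigr)+O(\beta\theta).$$

Its sign can change only if $\phi=O(\theta)$ or $\phi=2\beta+O(\theta)$. Taylor expansion gives the stated formulas in these two cases. It remains to bound the number of such points and to prove (c).

Every $\langle v_j-x,u\rangle$ is affine in $(L,M)$ up to $O(\theta^2)$, and $\langle zx,u\rangle$ is affine up to $O(p\theta^2)$. Therefore

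$$\omega^{-1}\sigma(x,u)=P(M)+Q(L)+O(1).$$

Here $P$ is an affine function plus $\sum(M-M_j)_+$ over the head points. Similarly, $Q$ is an affine function plus $\sum(L_j-L)_+$ over the tail points.

Enlarge the box. By regularity and (a), it contains four parameters $(L_k,M_k)$ of the curve, two on each side of the original box, with the following properties: their coordinates are spaced at least $1$ apart, $x$ is one of the $v_i$, and $\sigma=O(\omega)$. Together with (2), this gives

$$P(M_k)+Q(L_k)\le O(1),\qquad P(M_k)+Q(L_{k'})\ge-O(1)\quad\text{for all }k,k'.$$

After a constant is transferred from $P$ to $Q$, all eight values are $O(1)$. By convexity, $P$, $Q$ and their slopes are bounded between the middle two parameters. The jumps of the slopes count the head and tail points, which proves (b).

Since $\arg(z+p)=\beta$, the slopes at $s_0$ are $\eta+O(1)$ and $\eta-(N-p)+O(1)$. This proves (c). ∎

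## 7. The local inequality

The constant $\frac13$ comes from the following fact.

**Lemma 9.** *If $m:[0,1]\to\mathbb Z$ is measurable and $a\in\mathbb R$, then*

$$\int_0^1\bigl((m-t)^2+(m-a)^2\bigr)dt\ge\tfrac13 .$$

*Proof.* Let $\|\cdot\|$ denote the distance to $2\mathbb Z$. The integrand equals $\frac12(2m-t-a)^2+\frac12(t-a)^2$, so it is at least $\frac12\|a+t\|^2+\frac12\|a-t\|^2$. The integral is therefore at least $\frac12\int_{-1}^1\|a+t\|^2dt=\frac13$. ∎

On intervals of regular parameters, put

$$\nu_0=2\omega^{-1}\sigma\,dM+4\theta^{-2}\sum_jd_j[\psi_j].$$

By Lemma 8, $\nu_0(I)=O(|I|/\theta+1)$. Since $\tau_j=d_j\sin\beta\,(1+O(1/p))$ there, $\nu_0$ equals the $\sigma$- and $\tau$-parts of $\nu$ up to a factor $1+O(1/p)$.

**Lemma 10.** *Let $I$ consist of $T$-regular parameters. Let $A=O(1)$ satisfy $dA=dM-dL+O(1/p)(dM+dL)$ on $I$. Then*

$$\int_IA^2\,dM+\nu_0(I)\ge\frac{|I|}{3\theta}-O\Bigl(\frac{|I|/\theta+1}p\Bigr)-e_1-e_2,$$

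*where $e_1,e_2=O(1)$ are attached to the endpoints. At a $2$-regular endpoint where $A$ is bounded by an absolute constant, so is the corresponding $e_k$.*

*Proof.* We use Lemma 8 on $I$, extended at each end by $O(\theta)$.

*Step 1: counting functions.* Modify $\mathcal N$ so that a head point enters once, at one of the zeros of $y_j$, and a tail point leaves once, at its foot. At any parameter this affects $O(1)$ points, each with $y_j=O(\theta^2)$. So the quantities in (18) remain bounded, and $\hat\sigma=\sigma/\omega+O(1/p)$.

Let $E$ count the entries, and put $\Pi=E-(N-p)$. The integer $\Pi$ increases by one at each exit.

Between entries and exits, the bracket in (18) has differential $-(z+N)\,dx$. At an entry, $\eta$ jumps by $1+O(1/p)$. All other jumps of $\eta$ and $\hat\sigma$ are $O(1/p)$. Using (9), we obtain

$$d\hat\sigma=\eta\,dM+(\eta-N+p)\,dL,\qquad d\eta=dE-dL.\tag{19}$$

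Here and below, we suppress errors of total variation $O(1/p)$ per unit of $M$.

In particular, $E-\eta-L$ varies by $O(1/p)$ while $L$ varies by $1$. Interpolate this difference linearly between integer values of $L$, and add the result to $L$. This multiplies $dL$ by $1+O(1/p)$. Keeping the name $L$ for the new coordinate, we have $\eta=E-L+O(1/p)$. With $\Gamma=\Pi-L$, the first equation in (19) becomes

$$d\hat\sigma=(E-L)\,dM+\Gamma\,dL .$$

*Step 2: the constraint at an exit.* Regard $E$ as a nondecreasing function of $M$, and let $\mathcal A(M)$ be its primitive. Let $\mu(L)$ minimize $\mathcal A(M')-LM'$. Since $E$ takes integer values, $\mu$ is constant between consecutive integers. Put

$$D=\mu-M,\qquad G(L,M)=\mathcal A(M)-LM-\bigl(\mathcal A(\mu)-L\mu\bigr).$$

Both are $O(1)$ along the curve, because $E-L=O(1)$ and Lemma 8(a) holds.

At the exit of $v_i=x-d_ie^{i\psi}$, apply (2) in the direction $ue^{i\theta(M'-M)/2}$, where $M'-M=O(1)$. The terms with $j\in\mathcal N$, together with the term containing $z$, give

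$$\omega\hat\sigma+d_i|z+p|+\omega\eta\,(M'-M)+O(\theta^2).$$

Each head point with $M_j$ between $M$ and $M'$ adds $\omega|M'-M_j|+O(\theta^2)$. All other corrections total $O(\theta^2)$. Thus

$$\hat\sigma+2d_i/\theta^2+\int_M^{M'}\bigl(E(M'')-L\bigr)dM''\ge-O(1/p).$$

Take $M'=\mu$ and write $Z=\hat\sigma-G$. At each exit we get

$$2Z+4d_i/\theta^2\ge-O(1/p).\tag{20}$$

*Step 3: integration by parts.* We have $dG=(E-L)\,dM+D\,dL$, so $dZ=(\Gamma-D)\,dL$. The function

$$G_1=\int_M^{\mu}G(L,M')\,dM'$$

is continuous when $\mu$ jumps, because $G(L,\cdot)$ vanishes between the two values of $\mu$. Hence, up to the suppressed errors,

$$\begin{aligned}
d(A^3/3)&=A^2\,dM-A^2\,dL,\\
dG_1&=-G\,dM+\tfrac12D^2\,dL,\\
d\bigl(Z(\Gamma-A)\bigr)&=Z\,d\Pi-Z\,dM+(\Gamma-A)(\Gamma-D)\,dL .
\end{aligned}$$

Apart from endpoint values of these three bounded functions,

$$\int_I(A^2+2\hat\sigma)\,dM=\int_I\bigl(\Gamma^2+(\Gamma-A-D)^2\bigr)dL+2\int_IZ\,d\Pi .$$

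By (20), the last integral and the depth terms of $\nu_0$ have a nonnegative sum, up to the allowed error.

On a complete interval $k<L<k+1$, we have $\Gamma=(\Pi-k)-(L-k)$. On the same interval,

$$\Gamma-A-D=\Pi-\mu+(M-L-A)=(\Pi-k)-a+O(1/p)$$

for a constant $a$. By Lemma 9, the interval contributes at least $\frac13-O(1/p)$.

The increments of $L$ and $M$ on $I$ differ by endpoint values of $A$, up to the allowed error. All endpoint terms are bounded by Lemma 8 at the endpoint concerned. This proves the lemma. ∎

**Lemma 11.** *Let $J$ consist of $T$-regular parameters, with $|J|\le\beta/10$ and $2$-regular endpoints. Then, with an absolute constant $C_2\ge1$,*

$$\nu(J)\ge\frac{|J|}{3\theta}-C_2-O\Bigl(\frac{|J|/\theta+1}p\Bigr).$$

*Proof.* We may assume $|J|\ge\theta$. For each point $v_j$, let $I_j\subseteq J$ be the interval on which it belongs to $\mathcal N$ and is at least $C_3\theta$ away from its entry and exit. Here $C_3=C_3(T)$ is large. Discard intervals shorter than $\theta$.

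By Lemma 8, each parameter of $J$ belongs to $p+O(1)$ of the $I_j$. These intervals have $O(|J|/\theta+1)$ endpoints inside $J$. On $I_j$ we have $y_j>0$, so $f_j=2\cos\beta\,(1-\cos(\varphi_j-\alpha_j))$.

The error in (13) is too large near an exit, so we first replace $v_j$ by a more distant point. Join the endpoints of $b(I_j)$ by the short counterclockwise arc of a unit circle. By Lemma 8(a), its center is within $O(\theta)$ of the center $w_0$ belonging to any parameter of $I_j$. By the choice of $C_3$, the arc does not contain the point of its circle farthest from $v_j$. So the arc, like its endpoints, lies within distance $2$ of $v_j$.

For any curve within distance $2$ of a point $w$, formula (4) gives

$$\cos(\varphi-\alpha)\,ds=\tfrac12\operatorname{Im}\bigl(\overline{(b-w)}\,db\bigr)-2\sin^2\alpha\,d\alpha .$$

Thus the difference between the integrals of $1-\cos(\varphi-\alpha)$ over $b(I_j)$ and over the arc is independent of $w$.

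Choose $w$ on the same unit circle, a quarter turn before the start of the arc. For this $w$ the integral over the arc is zero. Hence

$$\int_{I_j}\bigl(1-\cos(\varphi_j-\alpha_j)\bigr)ds\ge\int_{I_j}\bigl(1-\cos(\varphi_w-\alpha_w)\bigr)ds .$$

On $I_j$ we have $\sin2\alpha_w\asymp1$ and $\varphi_w-\alpha_w=O(\theta)$. By (13), the function $A_j=2(\varphi_w-\alpha_w)/\theta$ satisfies the hypotheses of Lemma 10.

Similarly, let $A_0$ be $2/\theta$ times the difference between $A_*$ and its mean on $J$. It satisfies these hypotheses on $J$, by (12) and Lemma 8(a). At the endpoints of $J$, all these functions are bounded by an absolute constant.

The definition of $\nu$ now gives, up to a factor $1+O(1/p)$,

$$\nu(J)\ge\nu_0(J)+\frac h{|z+p|}\int_JA_0^2\,dM+\frac{\cos\beta}{|z+p|}\sum_j\int_{I_j}A_j^2\,dM .$$

By (9), the coefficients of the integrals covering any given parameter add up to $1+O(1/p)$. Distribute $\nu_0$ among the integrals with these coefficients, and apply Lemma 10 to each.

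The endpoints of $J$ cost an absolute constant. Each other endpoint has coefficient $O(1/p)$. This proves the lemma. ∎

*Proof of Proposition 5.* Let $U$ be the union of all open intervals $I$ with $|I|\ge\theta$ and $\nu(I)>2|I|/\theta$. A compact subset of $U$ can be covered by such intervals with multiplicity at most two. So every component $U'$ of $U$ satisfies

$$\nu(U')\ge|U'|/\theta .$$

If $U$ is the whole circle, (17) follows. Otherwise, call a component *long* if its length is at least $2C_2\theta$, and let $k$ be the number of long components.

For large $p$, the interior of $X$ lies in long components; we may take $X$ open. Parameters outside $U$ are $2$-regular. Those in the remaining components are $T$-regular for the absolute constant $T=8C_2+2$.

Remove the long components, and cut the rest at $2$-regular parameters into $k+O(n/p)$ half-open intervals of length at most $\beta/10$. Apply Lemma 11 to each. Every long component $U'$ has $\nu(U')\ge\frac{|U'|}{3\theta}+\frac43C_2$. Since the total length is $n\theta$ and $k\le n$,

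$$\nu(\text{whole circle})\ge\frac n3+k\Bigl(\frac43C_2-C_2\Bigr)-O\Bigl(\frac np\Bigr).$$

This proves (17), and with it Proposition 5 and Theorem 1. ∎

## 8. Consequences and questions

Since $S_n$ is convex and has bounded perimeter, Theorem 1 gives the following.

**Corollary 12.** *The convex hull of $\Lambda_n$ lies within $C_0n^{-3}$ of $S_n$, and $\Lambda_n\setminus S_n$ has area $O(n^{-3})$.*

In particular, $\Lambda_n$ has the same Hausdorff limit as $S_n$, which was found in [1, Theorem 7]. This answers the last question of [3]. By Proposition 2, the order $n^{-3}$ is exact for unweighted digraphs as well, once $n$ is large.

**Question 1.** Does $n^3\max_{\lambda\in\Lambda_n}\operatorname{dist}(\lambda,S_n)$ converge? Its lower limit is at least $22\pi^2/1029$.

**Question 2.** Do all vertices of $S_n$ lie on $\partial\Lambda_n$? Theorem 1 places them within $O(n^{-3})$ of it.
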